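# Comoments on spheres: a short proof without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miti and Ryvkin proved that an effective volume-preserving action of a compact Lie group on $S^n$ admits a homotopy comoment map if and only if $n$ is even or the action is not transitive. Their proof uses the classification of transitive actions on spheres and the cohomology of the groups that occur. We give a short proof from the defining equations that uses neither. For even $n$ we square one cohomology class. For odd $n$ we apply Stokes' theorem and take a high power of one form. The proof does not use compactness or effectiveness.

## 1. Statement and background

Lie groups are finite-dimensional and second countable, and actions are smooth right actions. Let a Lie group $G$ with Lie algebra $\mathfrak g$ act on $S^n$, $n\ge 1$, preserving a volume form $\omega$. Put $v_\xi(x)=\frac{d}{dt}\big|_{0}\,x\cdot\exp(t\xi)$ and $\varsigma(k)=-(-1)^{k(k+1)/2}$. For $q=\xi_1\wedge\dots\wedge\xi_k\in\Lambda^k\mathfrak g$ put

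$$\iota(v_q)\omega=\omega(v_{\xi_1},\dots,v_{\xi_k},\,\cdot\,),$$

$$\partial q=\sum_{i<j}(-1)^{i+j}[\xi_i,\xi_j]\wedge\xi_1\wedge\cdots\widehat{\xi_i}\cdots\widehat{\xi_j}\cdots\wedge\xi_k .$$

A *homotopy comoment map*, or *comoment*, is an $L_\infty$-morphism from $\mathfrak g$ to the observables of $(S^n,\omega)$ that lifts $v$ [CFRZ]. Written out, it is a family of linear maps $f_k:\Lambda^k\mathfrak g\to\Omega^{n-1-k}(S^n)$, with $f_0=f_n=0$, such that

$$-f_{k-1}(\partial q)=df_k(q)+\varsigma(k)\,\iota(v_q)\omega\qquad(q\in\Lambda^k\mathfrak g,\ 1\le k\le n).\tag{1}$$

**Theorem.** *Let a Lie group $G$ act on $S^n$ preserving a volume form. The action admits a comoment if and only if $n$ is even or the action is not transitive.*

### Previous results

For compact $G$ acting effectively and preserving the standard volume form, this is the Main Theorem of Miti and Ryvkin [MR]; see also [Mi, Chapter 3]. I know of no other proof in the literature. They reduce the problem to the vanishing of an obstruction class, which settles the non-transitive case. For transitive actions they then use:

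- the classification of compact groups acting transitively on spheres [MS, Bo];
- Leray–Hirsch arguments for $SU(m)$, $Sp(m)$ and $Spin(9)$;
- the cohomology rings of $SO(m)$ and $Spin(7)$;
- inclusions among the groups on the list, to cover the remaining cases.

### What is new

The proof below replaces all four items by one three-line computation for even $n$ and one short direct argument for odd $n$. It uses no structure theory of Lie groups and does not need the cohomology of any of them. Homotopy groups, spectral sequences, characteristic classes and averaging do not appear. As a by-product, compactness and effectiveness are no longer hypotheses.

Besides the calculus of differential forms, including Stokes' theorem and the cohomology of a sphere, we use only two textbook facts.

- **Künneth formula.** The cohomology of a tensor product of real cochain complexes, or of a product of spheres, is the tensor product of the cohomologies.
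- **Lifting.** An orbit map $G\to S^n$ of a transitive action is a smooth principal bundle. Since bundles over $\mathbb R^n$ are trivial, every smooth map $\mathbb R^n\to S^n$ lifts smoothly to $G$.

### Credit for the ideas

The obstruction theory of Section 2 is due to [CFRZ, FLZ, RW]. It is used in [MR], as is the argument of §3.1. Both are proved here in full.

The technique in §3.2 and §3.3 goes back to Hopf [Ho]: pull back a power of an even-degree class along a multiplication map. Gottlieb [Go] developed it for evaluation maps, and Nosaka [No, Proposition 3.4] uses the same squaring for the volume class of volume-preserving diffeomorphism groups.

For compact groups, the topological fact behind §3.3 is classical: the stabilizer of a transitive action on an odd sphere is not homologous to zero. See Samelson [Sa] and the result of Kudo recalled in the introduction of [Ma]. None of these results is assumed below.

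## 2. The obstruction class

Let $C\cong\Lambda\mathfrak g^*$ be the algebra of right-invariant forms on $G$. Let $A$ be the algebra of forms on $G\times S^n$ invariant under all maps $(g,x)\mapsto(gh,x)$. We regard forms on either factor as forms on the product. Expanding in a right-invariant coframe of $G$ shows that $A=C\otimes\Omega(S^n)$ as differential graded algebras. Hence

$$H(A)=H(C)\otimes H(S^n).\tag{2}$$

Write $\vartheta(g,x)=x\cdot g$ for the action and $\vartheta_p(g)=p\cdot g$ for the orbit map of a point $p$. Since $\omega$ is invariant, we have closed forms

$$\vartheta^*\omega\in A^n,\qquad c_p:=\vartheta_p^*\omega\in C^n .$$

By (2), $H^n(A)=H^n(C)\oplus\mathbb R[\omega]$. The two projections are given by restriction to $G\times\{p\}$ and to $\{e\}\times S^n$. The form $\vartheta^*\omega$ restricts to $c_p$ and to $\omega$ respectively. So, for every $p$,

$$[\vartheta^*\omega]=[c_p]+[\omega]\quad\text{in }H^n(A).\tag{3}$$

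**Lemma.** *Fix any $p\in S^n$. A comoment exists if and only if $[c_p]=0$ in $H^n(C)$.*

*Proof.* A form $F\in A^r$ is the same thing as a family of linear maps $F_k:\Lambda^k\mathfrak g\to\Omega^{r-k}(S^n)$, $0\le k\le r$, via

$$F_k(\xi_1\wedge\dots\wedge\xi_k)=F(\xi_1,\dots,\xi_k,\,\cdot\,)\big|_{\{e\}\times S^n}.$$

Since $d\vartheta_{(e,x)}(\xi,X)=v_\xi(x)+X$, the form $\vartheta^*\omega-\omega$ has components $q\mapsto\iota(v_q)\omega$ for $k\ge1$, and $0$ for $k=0$.

The bracket of right-invariant vector fields is minus the bracket of $\mathfrak g$, so $d\gamma=-\gamma\circ\partial$ for $\gamma\in C$. The Leibniz rule therefore gives

$$(dF)_k(q)=-F_{k-1}(\partial q)+(-1)^k\,d\big(F_k(q)\big).$$

Take $F\in A^{n-1}$ with $F_0=0$ and write $F_k=\varsigma(k+1)f_k$. As $\varsigma(k+1)=(-1)^{k+1}\varsigma(k)$, we get

$$(dF)_k(q)=-\varsigma(k)\big(f_{k-1}(\partial q)+df_k(q)\big).$$

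So the equations (1) say exactly that $dF=\vartheta^*\omega-\omega$.

The condition $F_0=0$ is no restriction. Any primitive $F\in A^{n-1}$ of $\vartheta^*\omega-\omega$ has $dF_0=0$, so it can be replaced by $F-F_0$. Thus a comoment exists if and only if $[\vartheta^*\omega]-[\omega]=0$ in $H^n(A)$. Now apply (2) and (3). ∎

## 3. Proof of the Theorem

### 3.1. If the action is not transitive, a comoment exists

If every $\vartheta_p$ had rank $n$ at $e$, all orbits would be open, and the connected space $S^n$ would be a single orbit. So some $\vartheta_p$ has rank less than $n$ at $e$. The invariant $n$-form $c_p$ then vanishes at $e$, hence everywhere. The Lemma gives a comoment.

### 3.2. If $n$ is even, a comoment exists

We have $\omega\wedge\omega=0$, and classes of even degree commute. Squaring (3) gives

$$0=[\vartheta^*(\omega\wedge\omega)]=[c_p]^2\otimes1+2\,[c_p]\otimes[\omega]\quad\text{in }H(C)\otimes H(S^n).$$

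Since $1$ and $[\omega]$ are linearly independent, $[c_p]=0$. The Lemma gives a comoment.

### 3.3. If $n$ is odd and the action is transitive, no comoment exists

Suppose one exists. Fix $p\in S^n$ and let $K\subset G$ be its stabilizer. By the Lemma, $c_p=db$ for some $b\in C^{n-1}$. If $n=1$, then $b$ is constant and $c_p=0$, which is impossible because $\vartheta_p$ is a submersion.

So let $n\ge3$. The restriction $\beta=b|_K$ is closed, because $\vartheta_p$ is constant on $K$. We show that $\beta^N\ne0$ for every $N\ge1$. This is absurd as soon as $N(n-1)>\dim K$.

*Step 1: $\beta$ has a nonzero integral over a sphere.* Let $E:\mathbb R^n\to S^n$ be the exponential map of the round metric at $-p$. Let $D\subset\mathbb R^n$ be the closed ball of radius $\pi$ about the origin, and let $\Sigma=\partial D\cong S^{n-1}$. Then $E(\Sigma)=\{p\}$, and $E$ maps the interior of $D$ diffeomorphically onto $S^n\setminus\{p\}$.

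Lift $E$ to a smooth map $s:\mathbb R^n\to G$ with $\vartheta_p\circ s=E$. It restricts to a map $\alpha:\Sigma\to K$. Fix $y_0\in\Sigma$. Replacing $s$ by the lift $s(y_0)^{-1}s$, we may assume that $\alpha(y_0)=e$. By Stokes' theorem,

$$\lambda:=\int_\Sigma\alpha^*\beta=\int_D s^*db=\int_D E^*\omega=\pm\int_{S^n}\omega\ne0 .$$

*Step 2: multiply $N$ copies of this sphere.* Define

$$\alpha_N:\Sigma^N\to K,\qquad \alpha_N(y_1,\dots,y_N)=\alpha(y_1)\cdots\alpha(y_N).$$

Let $u_i\in H^{n-1}(\Sigma^N)$ be the pullback of $[\alpha^*\beta]$ from the $i$-th factor. By the Künneth formula, a class in $H^{n-1}(\Sigma^N)$ is determined by its restrictions to the $N$ copies of $\Sigma$ on which all coordinates but one equal $y_0$. On each copy $\alpha_N$ equals $\alpha$. Hence

$$[\alpha_N^*\beta]=u_1+\dots+u_N .$$

Each $u_i$ has square zero, and the $u_i$ commute because $n-1$ is even. Therefore

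$$\int_{\Sigma^N}\alpha_N^*(\beta^N)=\int_{\Sigma^N}(u_1+\dots+u_N)^N=N!\int_{\Sigma^N}u_1\cdots u_N=N!\,\lambda^N\ne0 .$$

So $\beta^N\neq0$ for all $N$, which is the required contradiction. This proves the Theorem. ∎

## References

- **[Bo]** A. Borel, *Some remarks about Lie groups transitive on spheres and tori*, Bull. Amer. Math. Soc. 55 (1949), 580–587; and *Le plan projectif des octaves et les sphères comme espaces homogènes*, C. R. Acad. Sci. Paris 230 (1950).
- **[CFRZ]** M. Callies, Y. Frégier, C. L. Rogers, M. Zambon, *Homotopy moment maps*, Adv. Math. 303 (2016), 954–1043; arXiv:1304.2051.
- **[FLZ]** Y. Frégier, C. Laurent-Gengoux, M. Zambon, *A cohomological framework for homotopy moment maps*, J. Geom. Phys. 97 (2015); arXiv:1409.3142.
- **[Go]** D. H. Gottlieb, *Evaluation subgroups of homotopy groups*, Amer. J. Math. 91 (1969), 729–756.
- **[Ho]** H. Hopf, *Über die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen*, Ann. of Math. 42 (1941), 22–52.
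- **[Ma]** Y. Matsushima, *On a type of subgroups of a compact Lie group*, Nagoya Math. J. 2 (1951), 1–15.
- **[Mi]** A. M. Miti, *Homotopy comomentum maps in multisymplectic geometry*, PhD thesis, 2021; arXiv:2105.05645.
- **[MR]** A. M. Miti, L. Ryvkin, *Multisymplectic actions of compact Lie groups on spheres*, J. Symplectic Geom. 18 (2020); arXiv:1906.08790.
- **[MS]** D. Montgomery, H. Samelson, *Transformation groups of spheres*, Ann. of Math. 44 (1943), 454–470.
- **[No]** T. Nosaka, *Integral periods of the top volume class on volume-preserving diffeomorphism groups*, arXiv:2611.35864 (2026).
- **[RW]** L. Ryvkin, T. Wurzbacher, *Existence and unicity of co-moments in multisymplectic geometry*, Differential Geom. Appl. 41 (2015), 1–11.
- **[Sa]** H. Samelson, *Beiträge zur Topologie der Gruppen-Mannigfaltigkeiten*, Ann. of Math. 42 (1941), 1091–1137.
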